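\documentclass[12pt]{amsart}
\usepackage[shortlabels]{enumitem}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newtheorem{definition}[equation]{Definition}
\setlist[enumerate,1]{label=(\alph*)}

\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\defn}[1]{\emph{#1}}
\let\ul\underline
\let\wt\widetilde
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\rk}{rk}

\title{Weakly polynomial functions over Brauer fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
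A function on the set $X$ of rational points of an affine variety is \defn{weakly polynomial} of degree $\le a$ if it is a polynomial of degree $\le a$ on every line contained in $X$. Kazhdan and Ziegler proved, for algebraically closed fields and suitable finite fields, that such a function extends to a polynomial of degree $\le a$ if the equations of $X$ have high rank. We determine the infinite fields over which this holds. They are exactly the Brauer fields, a class that includes the non-archimedean local fields, the totally imaginary number fields, and the global function fields. The rank we require does not depend on $a$. Over an uncountable Brauer field, we show that a function that is polynomial on every line extends to a polynomial even if no bound on the degrees is assumed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Results}

In 2018, David Kazhdan and Tamar Ziegler \cite{KZ1,KZ2} discovered that polynomial functions on a variety of high rank can be recognized from their restrictions to affine subspaces. Their theorem concerns finite fields and algebraically closed fields. In this paper we find all infinite fields over which it is true. The functions in question are the following.

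\begin{definition}
Let $X$ be a subset of a vector space $V$ over a field $k$. A function $f \colon X \to k$ is \defn{weakly polynomial} if $t \mapsto f(x+tv)$ is a polynomial function whenever $x+kv \subset X$. It is \defn{weakly polynomial of degree $\le a$} if all of these polynomials have degree $\le a$.
\end{definition}

Kazhdan and Ziegler test $f$ on all affine subspaces contained in $X$, and not only on lines. Over an infinite field this makes no difference (Lemma~\ref{lem:affine}).

Let $\ul{P}=(P_1, \ldots, P_r)$ be polynomials, not necessarily homogeneous, on a finite dimensional $k$-vector space $V$. Let $\ul{d}=(d_1, \ldots, d_r)$ be their degrees, with $d_1 \ge \cdots \ge d_r \ge 1$, and let $X=X(\ul{P}) \subset V$ be the set of their common zeros. We write $\rk(\ul{P})$ for the \defn{rank} of $\ul{P}$, defined in \S \ref{ss:rank}. In characteristic $0$ or $>d_1$ it agrees, up to a factor of at most $2^{d_1}$, with the strength of the leading forms of the $P_i$. Here is the known result, in which their definition is to be used for finite fields.

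\begin{theorem}[Kazhdan--Ziegler] \label{thm:KZ}
Suppose that $k$ is finite or algebraically closed, and satisfies the admissibility hypotheses of \cite{KZ2}; in particular, $\vert k \vert>ad_1$. If $\rk(\ul{P})>C_1(\ul{d},a)$, then every weakly polynomial function of degree $\le a$ on $X$ is the restriction of a polynomial of degree $\le a$ on $V$.
\end{theorem}

The proof rests on counting points over finite fields, and reaches algebraically closed fields by a transfer principle. It does not apply to local or global fields, and to our knowledge the problem has remained open for all of these. Some hypothesis on $k$ is needed, since a real sphere contains no lines at all.

Following Bik, Draisma, and Snowden \cite{BDS}, we call $k$ a \defn{Brauer field} if, for each $d \ge 1$, the anisotropic diagonal forms of degree $d$ over $k$ have a bounded number of variables. Non-archimedean local fields, totally imaginary number fields, and finitely generated extensions of finite or algebraically closed fields are all Brauer fields \cite[\S 2]{BDS}. Our main result is that Theorem~\ref{thm:KZ} holds over every infinite Brauer field, in any characteristic, and with a bound that is independent of $a$.

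\begin{theorem} \label{mainthm}
Let $k$ be an infinite Brauer field, and suppose $\rk(\ul{P})>C_2(\ul{d})$. Then for every integer $a \ge 0$, every weakly polynomial function of degree $\le a$ on $X$ is the restriction of a polynomial of degree $\le a$ on $V$.
\end{theorem}

Over an uncountable field, such as $\bQ_p$, the bound on the degree can be dropped.

\begin{theorem} \label{mainthm2}
Let $k$ be an uncountable Brauer field, and suppose $\rk(\ul{P})>C_2(\ul{d})$. Then every weakly polynomial function on $X$ is the restriction of a polynomial on $V$.
\end{theorem}

The class of fields in Theorem~\ref{mainthm} cannot be enlarged.

\begin{theorem} \label{thm:converse}
Let $k$ be an infinite field that is not a Brauer field. Then there are polynomials $P$ over $k$, of a fixed degree and of arbitrarily large rank, such that $X(P)$ carries a weakly polynomial function of degree $\le 0$ that is not the restriction of any polynomial.
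\end{theorem}

For instance, the extension theorem holds over a number field if and only if the field is totally imaginary, and it holds over every local field except $\bR$. The rank hypothesis is easily checked in the following case.

\begin{corollary}
Let $k$ be an infinite Brauer field of characteristic $0$ or $>d$. Let $P$ be a polynomial of degree $d \ge 2$ in $n>2C_2((d))$ variables whose leading form is nonsingular. Then every weakly polynomial function of degree $\le a$ on $X(P)$ extends to a polynomial of degree $\le a$.
\end{corollary}

\begin{proof}
By Euler's identity, the partial derivatives of the leading form vanish simultaneously only at the origin. Lemmas~\ref{lem:compare} and~\ref{lem:sing} give $\rk(P) \ge n/2$, so Theorem~\ref{mainthm} applies.
\end{proof}

\subsection{Idea of proof}

Suppose that $X$ is defined by one polynomial $P$ of degree $d$, and let $f$ be weakly polynomial on $X$. The main task is to show that $f$ is polynomial on $X \cap W$, where $W \subset V$ is an arbitrary subspace of bounded dimension. The set $X \cap W$ may contain no lines, so this requires leaving $W$.

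Since $k$ is a Brauer field and $P$ has high rank, we can find new directions in $V$ that do not interact with $W$, and along which $P$ takes a prescribed shape. In this way we obtain an affine map into $X$ from the set of triples $(w,y,Q)$ satisfying
\begin{displaymath}
P(w)+Q(y)=0.
\end{displaymath}
Here $w \in W$, $y \in k$, and $Q \in k[T]$ is a variable polynomial of degree $<d$. Every $w \in W$ lifts to this set, as we may take $Q$ to be the constant $-P(w)$. Evaluating $f$ at the lift defines a function on all of $W$.

The lift of a line is a curve of degree up to $d$, so it is not yet clear that this function is polynomial. However, suppose that $w=w(y)$ is an affine function of $y$, and put $H(T)=P(w(T))$. The solutions of $H(y)+Q(y)=0$ are then given by
\begin{displaymath}
Q(T)=(T-y)R(T)-H(T),
\end{displaymath}
where $R$ runs through an affine space of polynomials. This expression is affine in $y$ for fixed $R$, and affine in $R$ for fixed $y$. Hence $f$ is polynomial in $y$ and $R$ separately, and therefore jointly. It follows that $f$ is polynomial along the lifted curve. An interpolation then carries the conclusion back to $X \cap W$. When there are several equations, this argument removes one of largest degree, and we continue by induction.

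To pass from small subspaces to $V$, we slice $X$ by the translates of a fixed subspace. On each slice $f$ has a unique polynomial normal form, and we show that its coefficients depend polynomially on the slice. Finally, we lower the degree of the resulting polynomial to $a$, using the density of rational points on the variety of lines in $X$.

\subsection{Related work}

The proof of Theorem~\ref{thm:KZ} also begins by placing a special variety inside $X$ by an affine map. Kazhdan and Ziegler treat their model by means of a torus action, and then extend the function one dimension at a time. Our model, and the way we use it, are different.

Our arithmetic input comes from \cite{BDS}, where Brauer's theorem \cite{Brauer} is strengthened to give Zariski density of the rational points on varieties of high strength. That work relies on results of Ananyan and Hochster \cite{AH}. We also use the technique, from \cite{Brauer} and \cite[\S 4]{BDS}, of splitting off a subspace orthogonal to a given one; in \cite{BDS} the equation is made linear in one of the new variables. Effective density theorems in characteristic~$0$ are proved in \cite{Lampert, LSZ}. We make no attempt to estimate our constants.

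Proposition~\ref{prop:split} is a relative form of the universality of high rank polynomials. Universality is due to Kazhdan and Ziegler \cite{KZ2} and was generalized in \cite{BDDE}; a version over Brauer fields is announced in \cite[\S 1.3]{BDS}. When $X=V$, Theorem~\ref{mainthm2} is a classical algebraic analogue of Hartogs' theorem \cite{Carroll, Palais}, and the arguments in \S \ref{s:weak} are the standard ones from that subject.

\subsection{Outline}

Section~\ref{s:weak} treats functions on affine spaces, and \S \ref{s:rank} contains the facts we need about rank. In \S \ref{s:red} we deduce Theorems~\ref{mainthm} and~\ref{mainthm2} from Proposition~\ref{prop:local}, whose proof occupies \S \ref{s:local}. In \S \ref{s:necessary} we prove Theorem~\ref{thm:converse} and examine the other hypotheses.

\subsection{Notation and conventions}

From now on $k$ is infinite, and we identify polynomials with the functions they define. The spaces $U$, $V$, $W$ are finite dimensional. The existence of a constant $C_j$ is part of the first statement in which it occurs. These constants are nonnegative integers, and may depend on $k$ as well as on the listed arguments.

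To prove Theorems~\ref{mainthm} and~\ref{mainthm2} together, we let $a$ denote a nonnegative integer or $\infty$, \emph{with $a=\infty$ allowed only when $k$ is uncountable}. The condition ``degree $\le \infty$'' is vacuous.

\section{Weakly polynomial functions} \label{s:weak}

\subsection{Interpolation}

Weakly polynomial functions pull back along affine maps. That is, if $\theta \colon V' \to V$ is affine and $\theta(X') \subset X$, and $f$ is weakly polynomial of degree $\le a$ on $X$, then so is $f \circ \theta$ on $X'$. The map $\theta$ need not be injective. We use this without comment.

\begin{lemma} \label{lem:interp}
Let $S$ be a set, and let $E$ be a finite dimensional space of functions $S \to k$. Let $\phi \colon S \times k \to k$ be a function such that $\phi(s,-)$ is a polynomial for every $s \in S$, and $\phi(-,t) \in E$ for infinitely many $t \in k$. Then there are finitely many $s_j \in S$ and $e_j \in E$ such that
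\begin{displaymath}
\phi(s,t)=\sum_j e_j(s) \phi(s_j,t)
\end{displaymath}
for all $s$ and $t$. In particular, $\phi(-,t) \in E$ for all $t \in k$.
\end{lemma}

\begin{proof}
The evaluations at points of $S$ span $E^*$. Choose points $s_j$ that give a basis, and let $e_j$ be the dual basis of $E$. The identity holds for every $t$ with $\phi(-,t) \in E$. For fixed $s$ both sides are polynomials in $t$, so it holds for all $t$.
\end{proof}

\subsection{Affine spaces}

The next lemma contains the case $r=0$ of our theorems.

\begin{lemma} \label{lem:affine}
Let $\phi \colon k^m \to k$ be a function.
\begin{enumerate}
\item If $\phi$ is a polynomial of degree $\le a$ in each variable separately, then $\phi$ is a polynomial.
\item If $\phi$ is weakly polynomial of degree $\le a$, then $\phi$ is a polynomial of degree $\le a$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By induction on $m$, each $\phi(-,t)$ is a polynomial on $k^{m-1}$. There is an integer $D$ such that this polynomial has degree $\le D$ for infinitely many $t$: if $a$ is finite we take $D=(m-1)a$, and if $a=\infty$ we use that $k$ is uncountable. Now apply Lemma~\ref{lem:interp} with $E$ the space of polynomials of degree $\le D$ on $k^{m-1}$.

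(b) By (a), $\phi$ is a polynomial, which we may assume is nonzero. Choose $v$ at which its leading form does not vanish. Then $t \mapsto \phi(tv)$ has the same degree as $\phi$.
\end{proof}

\section{Background on rank} \label{s:rank}

\subsection{Strength and rank} \label{ss:rank}

Let $p$ be a form of degree $d \ge 1$ on $V$, possibly zero. Its \defn{strength} $\str(p)$ is the least $s$ such that $p$ is a sum of $s$ products of two forms of positive degree \cite{Schmidt, AH}. Thus $\str(0)=0$, and a nonzero linear form has infinite strength. The \defn{polarization} of $p$ is the form $\wt{p}(v_1, \ldots, v_d)$ of degree $d$ on $V^d$ given by the coefficient of $t_1 \cdots t_d$ in $p(t_1v_1+\cdots+t_dv_d)$.

\begin{definition}
The \defn{rank} of $p$ is $\rk(p)=\str(\wt{p})$. For a tuple of forms $\ul{p}$, we let $\str(\ul{p})$ and $\rk(\ul{p})$ be the least strength and the least rank of a nontrivial linear combination of members of $\ul{p}$ of one degree; both are infinite if $\ul{p}$ is empty. The rank of a tuple of polynomials $\ul{P}$ is the rank of its tuple of leading forms, which we always denote by $\ul{p}$.
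\end{definition}

This is the quantity called nc-rank in \cite{KZ2}. Neither strength nor rank can increase under pullback by a linear map, and neither can decrease on passing to a subtuple.

\begin{lemma} \label{lem:compare}
Let $\ul{p}$ be a tuple of forms of degrees $\le d$. Then $\rk(\ul{p}) \le 2^d \str(\ul{p})$. If $k$ has characteristic $0$ or $>d$, then also $\str(\ul{p}) \le \rk(\ul{p})$.
\end{lemma}

\begin{proof}
It is enough to treat one form $p$ of degree $d$. The polarization of a product $gh$ of degree $d$ is
\begin{displaymath}
\sum_I \wt{g}\big((v_i)_{i \in I}\big) \, \wt{h}\big((v_i)_{i \notin I}\big),
\end{displaymath}
where $I$ runs over the subsets of $\{1, \ldots, d\}$ of size $\deg(g)$. This proves the first inequality. The second follows from $\wt{p}(v, \ldots, v)=d! \, p(v)$.
\end{proof}

\begin{lemma} \label{lem:sing}
Let $p$ be a form of degree $\ge 2$ whose partial derivatives define a variety of codimension $c$. Then $\str(p) \ge c/2$.
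\end{lemma}

\begin{proof}
If $p=\sum_{i=1}^s g_ih_i$, then the partial derivatives vanish on the variety defined by all the $g_i$ and $h_i$. This variety contains the origin, and so has codimension $\le 2s$.
\end{proof}

\begin{example} \label{ex:product}
For $N,d \ge 1$, consider the form $\Pi_{N,d}=\sum_{j=1}^N u_{j,1} \cdots u_{j,d}$ in $Nd$ variables. Its strength and rank are both at least $N$. This is clear for $d=1$. For $d \ge 2$, the partial derivatives vanish exactly where each of the $N$ monomials has at least two vanishing factors. This locus has codimension $2N$, so the strength is $\ge N$. If we restrict the $l$th argument of the polarization to the coordinates $u_{1,l}, \ldots, u_{N,l}$, for each $l$, then we recover $\Pi_{N,d}$. Hence the rank is $\ge N$ as well.
\end{example}

\subsection{Coefficient forms}

Given a tuple of forms $\ul{p}$ on $V$ and $m \ge 1$, write
\begin{displaymath}
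p_i(t_1v_1+\cdots+t_mv_m)=\sum_{\vert \alpha \vert=d_i} p_{i,\alpha}(v_1, \ldots, v_m) \, t^{\alpha}.
\end{displaymath}
Each $p_{i,\alpha}$ is a form of degree $d_i$ on $V^m$. The following lemma is our reason for working with rank instead of strength.

\begin{lemma} \label{lem:coeff}
The tuple of all the $p_{i,\alpha}$ has rank at least $\rk(\ul{p})$.
\end{lemma}

\begin{proof}
Let $q=\sum c_{i,\alpha} p_{i,\alpha}$ be a nontrivial combination of those of degree $d$. Choose $\beta$ such that some $c_{i,\beta}$ is nonzero, and write $t^{\beta}=t_{j_1} \cdots t_{j_d}$. Let $\iota_j \colon V \to V^m$ be the $j$th inclusion. If $(v_1, \ldots, v_m)=\sum_{l} s_l \, \iota_{j_l}(u_l)$, then $\sum_j t_jv_j=\sum_l s_l t_{j_l} u_l$. The coefficient of $s_1 \cdots s_d$ in the value of $p_i$ at this vector is $\wt{p}_i(u_1, \ldots, u_d) \, t^{\beta}$. Therefore
\begin{displaymath}
\wt{q}\big(\iota_{j_1}(u_1), \ldots, \iota_{j_d}(u_d)\big)=\sum_i c_{i,\beta} \, \wt{p}_i(u_1, \ldots, u_d).
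\end{displaymath}
The right side has strength $\ge \rk(\ul{p})$, and it is a pullback of $\wt{q}$.
\end{proof}

\subsection{Rational points}

From here through \S \ref{s:local}, $k$ is an infinite Brauer field. We quote two results of Bik, Draisma, and Snowden.

\begin{theorem} \label{thm:dense}
Let $\ul{p}$ be a tuple of forms on $V$ of degrees $\ul{d}$, with $\str(\ul{p})>C_3(\ul{d})$. Then the ideal generated by $\ul{p}$ is prime, and it contains every polynomial that vanishes on the set $X(\ul{p})$.
\end{theorem}

\begin{proof}
Primality is due to Ananyan and Hochster \cite{AH} over algebraically closed fields, and is \cite[Theorem~3.6 and Proposition~2.9]{BDS} over Brauer fields. By \cite[Theorem~1.4]{BDS}, the $k$-points are Zariski dense in the variety defined by this prime ideal, which gives the second assertion.
\end{proof}

\begin{theorem}[{\cite[Proposition~4.5 and Theorem~1.4]{BDS}}] \label{thm:solve}
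Let $g$ be a form of degree $d$ on $V$, and let $\ul{q}$ be a tuple of forms on $V$ whose degrees $\ul{e}$ lie between $1$ and $d$. Suppose that the tuple consisting of $g$ and the members of $\ul{q}$ of degree $d$ has strength $>C_4(\ul{e},d)$. Then there is a point of $X(\ul{q})$ at which $g$ is nonzero.
\end{theorem}

Nothing is assumed here about the forms of degree $<d$. We also need an inhomogeneous version of Theorem~\ref{thm:dense}.

\begin{corollary} \label{cor:null}
Let $\ul{P}$ be a tuple of polynomials of degrees $\ul{d}$, with $\rk(\ul{P})>2^{d_1}C_3(\ul{d})$. If a nonzero polynomial $F$ vanishes on $X(\ul{P})$, then the leading form of $F$ lies in the ideal generated by $\ul{p}$.
\end{corollary}

\begin{proof}
Homogenize with a new variable $x_0$. Setting $x_0=0$ in $P_i^h$ gives $p_i$, so $\str(\ul{P}^h) \ge \str(\ul{p})>C_3(\ul{d})$ by Lemma~\ref{lem:compare}. The form $x_0F^h$ vanishes on $X(\ul{P}^h)$, and hence lies in the prime ideal $I$ generated by $\ul{P}^h$. If $x_0$ belonged to $I$, it would be a linear combination of the $P_i^h$ of degree one. The corresponding $p_i$ would then be linearly dependent, contradicting $\str(\ul{p})>0$. Thus $F^h \in I$, and the result follows on setting $x_0=0$.
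\end{proof}

\subsection{Splitting off a form}

We can adjoin any prescribed form to an equation of largest degree without affecting the other equations.

\begin{proposition} \label{prop:split}
Let $\ul{P}$ be a tuple of polynomials on $V$ of degrees $\ul{d}$, let $W \subset V$ be a subspace of dimension $\le n$, and let $G$ be a nonzero form of degree $d_1$ on $k^m$. If $\rk(\ul{P})>C_5(\ul{d},n,m)$, then there are a linear map $\psi \colon k^m \to V$ and a scalar $c \in k^{\times}$ such that
\begin{displaymath}
P_1(w+\psi(u))=P_1(w)+cG(u), \qquad P_i(w+\psi(u))=P_i(w) \quad (2 \le i \le r)
\end{displaymath}
for all $w \in W$ and $u \in k^m$.
\end{proposition}

\begin{proof}
Put $d=d_1$, regard $\psi$ as a variable point of $V^m$, and choose coordinates on $W$. Expand
\begin{displaymath}
P_i(w+\psi(u))-P_i(w)=\sum_{\alpha \ne 0, \ \vert \alpha \vert+\vert \gamma \vert \le d_i} P_{i,\alpha,\gamma}(\psi) \, u^{\alpha} w^{\gamma}.
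\end{displaymath}
Scaling $\psi$ has the same effect as scaling $u$, so $P_{i,\alpha,\gamma}$ is a form of degree $\vert \alpha \vert$. If this degree is $d$, then $d_i=d$, $\gamma=0$, and $P_{i,\alpha,\gamma}=p_{i,\alpha}$.

Write $G=\sum G_{\alpha}u^{\alpha}$, choose $\beta$ with $G_{\beta} \ne 0$, and put $g=p_{1,\beta}/G_{\beta}$. Let $\ul{q}$ consist of the following forms:
\begin{enumerate}[(i)]
\item all $P_{i,\alpha,\gamma}$ with $\vert \alpha \vert<d$;
\item all $p_{i,\alpha}$ with $i \ge 2$ and $d_i=d$;
\item all $p_{1,\alpha}-G_{\alpha}g$ with $\alpha \ne \beta$.
\end{enumerate}
The forms in (ii) and (iii), together with $g$, arise from the $p_{i,\alpha}$ of degree $d$ by an invertible linear transformation. By Lemmas~\ref{lem:compare} and~\ref{lem:coeff}, they form a tuple of strength $\ge 2^{-d}\rk(\ul{P})$. The list of degrees of $\ul{q}$ depends only on $\ul{d}$, $\dim{W}$, and $m$. So if $\rk(\ul{P})$ is large in terms of $\ul{d}$, $n$, and $m$, then Theorem~\ref{thm:solve} provides a common zero $\psi$ of $\ul{q}$ with $g(\psi) \ne 0$. This $\psi$ has the stated property, with $c=g(\psi)$.
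\end{proof}

\begin{corollary} \label{cor:small}
Let $\ul{p}$ be a tuple of forms on $V$ of degrees $\ul{d}$, and let $N \ge 1$. If $\rk(\ul{p})>C_6(\ul{d},N)$, then there is a subspace $W_0 \subset V$ of dimension $\le rNd_1$ with $\rk(\ul{p} \vert_{W_0}) \ge N$.
\end{corollary}

\begin{proof}
For each $i$, apply Proposition~\ref{prop:split} to the members of $\ul{p}$ of degree $d_i$, listed with $p_i$ first, taking $W=0$ and $G=\Pi_{N,d_i}$. We obtain $\psi_i \colon k^{Nd_i} \to V$ that pulls $p_i$ back to a nonzero multiple of $\Pi_{N,d_i}$, and the other forms of that degree back to zero. Let $W_0$ be the sum of the images of the $\psi_i$. If $q$ is a linear combination of the forms of degree $d_i$ in which $p_i$ has nonzero coefficient, then $q \circ \psi_i$ is a nonzero multiple of $\Pi_{N,d_i}$. Thus $\rk(q \vert_{W_0}) \ge N$ by Example~\ref{ex:product}.
\end{proof}

\section{Reduction to Proposition~\ref{prop:local}} \label{s:red}

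In this section and the next, $\ul{P}$ is a tuple of polynomials on $V$ of degrees $\ul{d}=(d_1, \ldots, d_r)$, and $X=X(\ul{P})$.

\subsection{Set-up}

Theorems~\ref{mainthm} and~\ref{mainthm2} together amount to the following statement, for all $\ul{d}$.
\begin{description}
\item[$\Sigma(\ul{d})$] There is a constant $C_2(\ul{d})$ with the following property. If $\rk(\ul{P})>C_2(\ul{d})$ then, for every $a$, each weakly polynomial function of degree $\le a$ on $X$ is the restriction of a polynomial of degree $\le a$.
\end{description}
We argue by induction on $r$. The case $r=0$ is Lemma~\ref{lem:affine}(b). Assume from now on that $r \ge 1$, and put $\ul{d}'=(d_2, \ldots, d_r)$.

\subsection{Extension on small subspaces}

The inductive hypothesis enters only through the next proposition, which we prove in \S \ref{s:local}.

\begin{proposition} \label{prop:local}
Assume $\Sigma(\ul{d}')$. Let $W \subset V$ be a subspace of dimension $\le n$ such that $\rk(\ul{p} \vert_W)>C_2(\ul{d}')$, and suppose $\rk(\ul{P})>C_7(\ul{d},n)$. If $f$ is weakly polynomial of degree $\le a$ on $X$, then $f \vert_{X \cap W}$ is the restriction of a polynomial of degree $\le ad_1$ on $W$.
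\end{proposition}

\subsection{Gluing}

We now assemble the polynomials given on small subspaces into a single one.

\begin{proposition} \label{prop:glue}
Let $W_0 \subset V$ be a subspace with $\rk(\ul{p} \vert_{W_0})>2^{d_1}C_3(\ul{d})$, and let $f \colon X \to k$ be a function. Suppose that for every subspace $W \supset W_0$ with $\dim(W/W_0) \le 2$, the function $f \vert_{X \cap W}$ is the restriction of a polynomial of degree $\le a$. Then $f$ is the restriction of a polynomial on $V$.
\end{proposition}

\begin{proof}
Write $V=W_0 \oplus V'$. Let $J$ be the ideal generated by $\ul{p} \vert_{W_0}$ in the ring $k[W_0]$ of polynomials on $W_0$. Choose a graded vector space complement $M$ of $J$, and a homogeneous basis $(m_{\beta})$ of $M$. This basis is countable, and is finite in each degree.

For $v \in V'$, put $X_v=\{w \in W_0 \mid w+v \in X\}$. This set is defined by the polynomials $w \mapsto P_i(w+v)$, whose leading forms are the $p_i \vert_{W_0}$. The leading form of a nonzero element of $M$ lies in $M$, and so does not lie in $J$. By Corollary~\ref{cor:null}, an element of $M$ is therefore determined by its values on $X_v$.

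Fix $v,v' \in V'$. Applying the hypothesis to $W=W_0+kv+kv'$ gives a polynomial $F(w,s)$ of degree $\le a$ on $W_0 \times k$ that equals $f(w+v+sv')$ whenever $w+v+sv' \in X$. We claim that, modulo the polynomials $P_i(w+v+sv')$, we have
\begin{equation} \label{eq:normal}
F(w,s) \equiv \sum_{\beta} b_{\beta}(s) \, m_{\beta}(w),
\end{equation}
where the sum is finite and the right side has total degree $\le a$. Indeed, the part of $F$ of highest degree in $w$ is a sum of terms $s^j h(w)$ with $h$ homogeneous. Write $h=m+\sum A_i \cdot p_i \vert_{W_0}$, with $m \in M$ and the $A_i$ homogeneous, and replace $p_i(w)$ by $p_i(w)-P_i(w+v+sv')$. This last polynomial has total degree $\le d_i$, and degree $<d_i$ in $w$. The claim follows by induction on the degree in $w$.

Taking $s=0$ in \eqref{eq:normal}, we see that for each $v \in V'$ there are unique scalars $c_{\beta}(v)$, almost all zero, such that
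\begin{equation} \label{eq:slice}
f(w+v)=\sum_{\beta} c_{\beta}(v) \, m_{\beta}(w) \qquad (w \in X_v).
\end{equation}
Uniqueness also gives $c_{\beta}(v+sv')=b_{\beta}(s)$. Thus each $c_{\beta}$ is weakly polynomial of degree $\le a$ on $V'$, and so is a polynomial by Lemma~\ref{lem:affine}.

Only finitely many of these polynomials are nonzero. If $a$ is finite, then $c_{\beta}=0$ whenever $\deg(m_{\beta})>a$. If $a=\infty$, then $k$ is uncountable, so there is a point $v \in V'$ at which none of the countably many nonzero $c_{\beta}$ vanishes; but almost all $c_{\beta}(v)$ are zero. In both cases the right side of \eqref{eq:slice} is a polynomial on $V$ that extends $f$.
\end{proof}

\subsection{Lowering the degree}

It remains to control the degree of the extension.

\begin{proposition} \label{prop:degree}
Suppose $\rk(\ul{P})>C_8(\ul{d})$. Let $f$ be weakly polynomial of degree $\le a$ on $X$. If $f$ is the restriction of a polynomial, then it is the restriction of a polynomial of degree $\le a$.
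\end{proposition}

\begin{proof}
For $0 \le j \le d_i$, let $L_{i,j}(x,v)$ be the coefficient of $t^j$ in $P_i(x+tv)$. This is a polynomial of degree $\le d_i$ on $V^2$, and its part of degree $d_i$ is the coefficient form $p_{i,(d_i-j,j)}$. By Lemma~\ref{lem:coeff}, these forms are nonzero, and $\rk(\ul{L}) \ge \rk(\ul{P})$. We choose $C_8(\ul{d})$ so that Corollary~\ref{cor:null} applies to $\ul{L}$.

Let $F$ be a polynomial of least degree that extends $f$. Suppose that its degree $b$ exceeds $a$, and let $F_b$ be its leading form. If $(x,v) \in X(\ul{L})$ then $x+kv \subset X$. So $F(x+tv)$ has degree $\le a$ in $t$, which forces $F_b(v)=0$. By Corollary~\ref{cor:null}, the form $F_b(v)$ lies in the ideal generated by the $p_{i,(d_i-j,j)}(x,v)$. On setting $x=0$, the generators with $j<d_i$ vanish and the others become $p_i(v)$. Hence $F_b=\sum A_ip_i$, where $A_i$ is homogeneous of degree $b-d_i$ (and zero if $b<d_i$). Now $F-\sum A_iP_i$ extends $f$ and has degree $<b$, a contradiction.
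\end{proof}

\subsection{Proof of Theorems~\ref{mainthm} and~\ref{mainthm2}}

Assume $\Sigma(\ul{d}')$. Put
\begin{displaymath}
N=1+\max\{C_2(\ul{d}'), \, 2^{d_1}C_3(\ul{d})\}, \qquad n=rNd_1+2,
\end{displaymath}
and define
\begin{displaymath}
C_2(\ul{d})=\max\{C_6(\ul{d},N), \, C_7(\ul{d},n), \, C_8(\ul{d})\}.
\end{displaymath}
None of these quantities depends on $a$. Suppose $\rk(\ul{P})>C_2(\ul{d})$, and let $f$ be weakly polynomial of degree $\le a$ on $X$. Let $W_0$ be the subspace given by Corollary~\ref{cor:small}. If $W \supset W_0$ and $\dim(W/W_0) \le 2$, then $\dim{W} \le n$ and $\rk(\ul{p} \vert_W) \ge N$. By Proposition~\ref{prop:local}, $f \vert_{X \cap W}$ extends to a polynomial of degree $\le ad_1$. Proposition~\ref{prop:glue}, with $ad_1$ in place of $a$, shows that $f$ extends to a polynomial on $V$. By Proposition~\ref{prop:degree}, it extends to one of degree $\le a$. This proves $\Sigma(\ul{d})$.

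\subsection{A variant}

With no hypothesis on the rank, the conclusion still holds on a subvariety of bounded codimension through any given point.

\begin{proposition}
Suppose $k$ has characteristic $0$ or $>d_1$, and let $x \in X$. Then there is a subset $X' \subset X$ containing $x$, and defined in $V$ by at most $C_9(\ul{d})$ polynomial equations, such that every weakly polynomial function of degree $\le a$ on $X$ agrees on $X'$ with a polynomial of degree $\le a$.
\end{proposition}

\begin{proof}
Translate so that $x=0$; the $P_i$ then have no constant terms. Apply regularization \cite[Proposition~3.8]{BDS} to their homogeneous components. This gives a tuple of forms $\ul{g}$, of length bounded in terms of $\ul{d}$ and with degrees $\ul{e}$ between $1$ and $d_1$, such that $\str(\ul{g})>C_2(\ul{e})$ and every component lies in $k[\ul{g}]$. Put $X'=X(\ul{g})$, so that $0 \in X' \subset X$. We have $\rk(\ul{g})>C_2(\ul{e})$ by Lemma~\ref{lem:compare}, and so $\Sigma(\ul{e})$ applies to $X'$.
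\end{proof}

\section{Proof of Proposition~\ref{prop:local}} \label{s:local}

\subsection{Overview}

Put $d=d_1$. Let $U=k^{d+2}$, with coordinates $x_0, \ldots, x_{d-1}, y, z$, and let $G$ be the form of degree $d$ on $U$ given by
\begin{equation} \label{eq:G}
G=x_0z^{d-1}+x_1yz^{d-2}+\cdots+x_{d-1}y^{d-1}.
\end{equation}
We first show that an equation to which $G$ has been added can be eliminated, at the cost of multiplying the degree of a weakly polynomial function by $d$. This step works over any infinite field. We then use Proposition~\ref{prop:split} to add $G$ to $P_1$.

\subsection{Eliminating an equation}

Let $Y$ be an arbitrary subset of a vector space $W$, let $h$ be a polynomial of degree $\le d$ on $W$, and put
\begin{displaymath}
Z=\{(w,u) \in Y \times U \mid h(w)+G(u)=0\}.
\end{displaymath}
For $\lambda \in k^{\times}$ and $w \in Y$, let $u_{\lambda}(w) \in U$ be the point with $x_0=-h(w)/\lambda^{d-1}$ and $z=\lambda$, and with all other coordinates zero. Then $(w,u_{\lambda}(w)) \in Z$.

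\begin{proposition} \label{prop:elim}
Let $\phi$ be weakly polynomial of degree $\le a$ on $Z$, and let $\lambda \in k^{\times}$. Then $g_{\lambda}(w)=\phi(w,u_{\lambda}(w))$ is weakly polynomial of degree $\le ad$ on $Y$.
\end{proposition}

\begin{proof}
We work in the slice $z=\lambda$. Identify $(x_0, \ldots, x_{d-1})$ linearly with the polynomial $Q(T)=\sum_e x_e \lambda^{d-1-e} T^e$. The slice becomes
\begin{displaymath}
Z_{\lambda}=\{(w,y,Q) \mid w \in Y, \ y \in k, \ \deg(Q)<d, \ h(w)+Q(y)=0\}.
\end{displaymath}
Suppose $w_0+kv \subset Y$. Define a function $\gamma$ on $k^2$ by
\begin{displaymath}
\gamma(s,y)=\phi\big(w_0+sv, \ y, \ -h(w_0+sv)\big),
\end{displaymath}
where the last entry is a constant polynomial in $T$. Since $g_{\lambda}(w_0+sv)=\gamma(s,0)$, it suffices to show that $\gamma$ is a polynomial of degree $\le ad$.

We first restrict $\gamma$ to a line $s=b+b'y$, where $b,b' \in k$. Put $w(y)=w_0+(b+b'y)v$ and $H(T)=h(w(T))$, so that $\deg(H) \le d$. Let $A$ be the affine space of polynomials $R(T)$ of degree $\le d-1$ whose coefficient of $T^{d-1}$ equals the coefficient of $T^d$ in $H$. For $y \in k$ and $R \in A$, the polynomial $(T-y)R(T)-H(T)$ has degree $<d$, and its value at $T=y$ is $-h(w(y))$. We thus have a map
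\begin{displaymath}
k \times A \to Z_{\lambda}, \qquad (y,R) \mapsto \big(w(y), \ y, \ (T-y)R(T)-H(T)\big).
\end{displaymath}
It is affine in $y$ for fixed $R$, and affine in $R$ for fixed $y$. By Lemma~\ref{lem:affine}, the pullback $\Phi(y,R)$ of $\phi$ is a polynomial, of degree $\le a$ in $y$ and of total degree $\le a$ in the coefficients of $R$.

Now consider the difference quotient
\begin{displaymath}
R_y(T)=\frac{H(T)-H(y)}{T-y}.
\end{displaymath}
It belongs to $A$, its coefficients are polynomials of degree $\le d-1$ in $y$, and $(T-y)R_y(T)-H(T)$ is the constant $-H(y)$. Hence
\begin{displaymath}
\gamma(b+b'y,y)=\Phi(y,R_y),
\end{displaymath}
which is a polynomial in $y$ of degree $\le ad$.

The cases $b'=0$ and $b'=1$ show that $\gamma$ is a polynomial of degree $\le ad$ in each of the coordinates $s$ and $s-y$ separately. By Lemma~\ref{lem:affine}(a), $\gamma$ is a polynomial. If it is nonzero, choose $b'$ such that its leading form does not vanish at $(b',1)$. Then $\gamma$ has the same degree as $\gamma(b'y,y)$, which is at most $ad$.
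\end{proof}

\subsection{Completion of proof}

We can now prove the remaining proposition.

\begin{proof}[Proof of Proposition~\ref{prop:local}]
We take $C_7(\ul{d},n)=C_5(\ul{d},n,d+2)$. Apply Proposition~\ref{prop:split} to $W$ and the form \eqref{eq:G}. Since $G$ is linear in the $x_e$, we can rescale these coordinates to make $c=1$. We obtain a linear map $\psi \colon U \to V$ such that
\begin{displaymath}
P_1(w+\psi(u))=P_1(w)+G(u), \qquad P_i(w+\psi(u))=P_i(w) \quad (2 \le i \le r)
\end{displaymath}
for all $w \in W$ and $u \in U$.

Let $Y \subset W$ be the set of common zeros of $P_2 \vert_W, \ldots, P_r \vert_W$, let $h=P_1 \vert_W$, and define $Z$ as above. The linear map $(w,u) \mapsto w+\psi(u)$ carries $Z$ into $X$. Thus $\phi(w,u)=f(w+\psi(u))$ is weakly polynomial of degree $\le a$ on $Z$. By Proposition~\ref{prop:elim}, the function $g_{\lambda}$ is weakly polynomial of degree $\le ad$ on $Y$ for each $\lambda \in k^{\times}$. Our hypothesis on $W$ implies that the equations of $Y$ have degrees $\ul{d}'$ and rank $>C_2(\ul{d}')$. So $\Sigma(\ul{d}')$ shows that $g_{\lambda}$ extends to a polynomial $F_{\lambda}$ of degree $\le ad$ on $W$.

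Choose an integer $D \le ad$ such that $\deg(F_{\lambda}) \le D$ for infinitely many $\lambda$. If $a$ is finite we take $D=ad$, and if $a=\infty$ such a $D$ exists because $k$ is uncountable. Put $S=X \cap W$, and let $E$ be the space of restrictions to $S$ of polynomials of degree $\le D$ on $W$.

Let $\zeta \in V$ be the image under $\psi$ of the point with $z=1$ and all other coordinates zero. Since $G$ vanishes on the $z$-axis, we have $w+k\zeta \subset X$ for every $w \in S$. Therefore $f(w+\lambda \zeta)$ is a polynomial in $\lambda$ for each fixed $w \in S$. On the other hand, $h$ vanishes on $S$, and so
\begin{displaymath}
f(w+\lambda \zeta)=g_{\lambda}(w)=F_{\lambda}(w) \qquad (w \in S, \ \lambda \in k^{\times}).
\end{displaymath}
Thus $w \mapsto f(w+\lambda\zeta)$ belongs to $E$ for infinitely many $\lambda$. By Lemma~\ref{lem:interp} it belongs to $E$ for all $\lambda$. Taking $\lambda=0$ gives $f \vert_S \in E$, as required.
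\end{proof}

\section{Necessity of the hypotheses} \label{s:necessary}

\subsection{Proof of Theorem~\ref{thm:converse}}

Suppose that $k$ is not a Brauer field. Then, for some $d \ge 2$, there are anisotropic diagonal forms of degree $d$ over $k$ in any number of variables. Let $N \ge 2$, put $q=\Pi_{N,d+1}$, and let $g$ be an anisotropic form of degree $d$ in the same $N(d+1)$ variables. The polynomial $P=q+g$ has degree $d+1$, and it has rank $\ge N$ by Example~\ref{ex:product}.

The set $X(P)$ contains the origin. Since $P(tv)=t^{d+1}q(v)+t^dg(v)$ and $g$ is anisotropic, it contains no line through the origin. Let $f$ be the function on $X(P)$ that is $1$ at the origin and $0$ elsewhere. Then $f$ vanishes on every line in $X(P)$, and so is weakly polynomial of degree $\le 0$.

Suppose that $f$ extends to a polynomial with homogeneous components $F_0=1, F_1, \ldots, F_b$. If $q(v) \ne 0$, then $-(g(v)/q(v)) \, v$ is a nonzero point of $X(P)$. Evaluating at these points and clearing denominators yields the polynomial identity
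\begin{displaymath}
\sum_{j=0}^b F_j \cdot (-g)^j q^{b-j}=0.
\end{displaymath}
Thus $g$ divides $q^b$. But $q$ is irreducible, since it has strength $\ge 2$, and $0<\deg(g)<\deg(q)$. This contradiction proves the theorem.

\subsection{Two examples}

In small characteristic, rank cannot be replaced by strength in Theorem~\ref{mainthm}.

\begin{example}
Let $k$ be algebraically closed of odd characteristic $\ell$, and let $P=z^2+x_1^{\ell+1}+\cdots+x_n^{\ell+1}$. The leading form has strength $\ge n/2$ by Lemma~\ref{lem:sing}. The only powers of $t$ in $(x_i+tv_i)^{\ell+1}$ are $1$, $t$, $t^{\ell}$, and $t^{\ell+1}$. By considering the coefficient of $t^2$, we see that $z$ is constant on every line in $X(P)$. So $z$ is weakly polynomial of degree $\le 0$ on $X(P)$, but it is not constant there.
\end{example}

Theorem~\ref{mainthm2} fails over countable fields, even for the plane.

\begin{example}
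Let $k$ be countably infinite, and let $L_1, L_2, \ldots$ be equations of the distinct lines in $k^2$. For $\epsilon_n \in \{0,1\}$, the series $\sum_n \epsilon_n L_1 \cdots L_n$ has only finitely many nonzero terms on any given line. It therefore defines a weakly polynomial function on $k^2$. If two sequences first differ in position $n$, then the resulting functions differ on the line $L_{n+1}=0$. This gives uncountably many weakly polynomial functions, whereas there are only countably many polynomials.
\end{example}

\end{document}
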